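# Nonlinear elastic waves with half an angular derivative

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this paper is the long-time behavior of small displacements of a homogeneous, isotropic, hyperelastic medium filling space. Sideris [16] and Agemi [1] proved that such motions are global when the stored energy satisfies a null condition; without it they can break down [10]. In these theorems the data must stay small under repeated application of the rotation and scaling vector fields, and in [16] the highest energy is allowed to grow.

We determine how much of this hypothesis is needed for stability. The scaling field can be dropped. Of the rotations, any fractional number $\mu>1/2$ suffices, and the energies then remain bounded. The number $1/2$ is sharp. If the longitudinal speed depends on the prestress to first order, then the equilibrium is unstable at $\mu=1/2$, even for data which are small with the weight $\langle x\rangle^{1/2}$.

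The threshold is due to the presence of two speeds. A transverse wave can focus along a line so that its focus moves at the longitudinal speed, as in Cherenkov radiation run backward. A short longitudinal wave riding on the focus is compressed exponentially. The null condition does not restrict this interaction.

Since [1], [16], Zha and Peng [19] have lowered the number of derivatives, Hidano and Zha [7] have treated rough radial data with the weight $\langle x\rangle$, and Zha [18] has proved scattering. To our knowledge, all previous global results for this system use the scaling field or at least a full power of $|x|$. The closest results concern scalar equations with one speed. Zhang and Zhou [20] dispense with time decay and obtain uniform bounds under a smallness condition of product form, using more than two angular derivatives. Gao and Yin [5] treat irrotational Chaplygin flow with weights $\langle x\rangle^{\mu}$, $\mu>1$. Our theorem contains the global existence statement of [16]. It does not contain [7] or [19], which require fewer ordinary derivatives.

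The main new estimate is a weighted bilinear bound that costs exactly half an angular derivative. It comes from an interaction virial identity, a device introduced for Schrödinger equations in [4], [14] and used for quasilinear ones in [9]. We also use Alinhac's ghost weights [2], local energy estimates in the manner of [13], and the spaces $U^p$, $V^2$ of [12], [6]. Angular regularity is propagated by comparing a solution with its rotations.

We state the results below and collect the linear tools in Section 2. Section 3 proves existence through four propositions, and Section 4 proves instability.

1.1. *Notation.* Write $\partial=(\partial_t,\nabla)$, $r=|x|$, $\omega=x/r$, $\Omega=x\wedge\nabla$, $\nabla_\top=\nabla-\omega\partial_r$, and $\Box_c=\partial_t^2-c^2\Delta$. The projections onto curl-free and divergence-free fields are $\Pi_1$ and $\Pi_2$, and $v_\alpha=\Pi_\alpha v$.

Rotations act by $T_Qu(x)=Qu(Q^Tx)$, with generators $\widetilde\Omega_i$. We set $\langle\Omega\rangle=(1-\sum\widetilde\Omega_i^2)^{1/2}$. This operator commutes with $\Pi_\alpha$ and with radial Fourier multipliers.

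The parameters $R\ge1$, $\ell\ge 1$ and $k>0$ are dyadic. Let $B_R=\{r\le R\}$, $A_1=B_2$, and $A_R=\{R/2\le r\le2R\}$ for $R\ge2$. Let $\chi_R$ be a standard partition of unity subordinate to the $A_R$. Fix a smooth cutoff $\eta\geq0$, equal to $1$ on $B_1$ and supported in $B_2$, and radial mollifiers $\phi_\rho\ge0$ supported in $B_\rho$.

We write $L^aL^b(E)=L^a([0,T];L^b(E))$ and $\iint_J=\int_J\int_{\mathbb R^3}dx\,dt$. In Sections 2 and 3 constants are independent of $T$. Finally,
$$\|f\|_{LE}=\|f\|_{L^\infty L^2}+\sup_R R^{-1/2}\|f\|_{L^2L^2(B_R)},\qquad \|g\|_{\mathcal N}=\|g\|_{L^{3/2}L^2}+\|g\|_{L^2L^2}.$$

1.2. *The equations of motion.* Let $\sigma$ be the stored energy, $\lambda x+u$ the deformation, and $W(G)=\sigma(\lambda I+G)$. Then
$$\partial_t^2u=\operatorname{div}DW(\nabla u).\tag{1.1}$$
We assume that $W$ is smooth near $0$ and that $W(QGQ^T)=W(G)$ for all rotations $Q$. The cubic Taylor polynomial of $W$ has the same property, so the truncated system of [16] is included. Each $T_Q$ maps solutions to solutions.

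The linearized operator is assumed to be
$$L=\partial_t^2-A,\qquad A=\Delta(c_1^2\Pi_1+c_2^2\Pi_2),\qquad c_1>c_2>0.\tag{H}$$
With $B=D^3W(0)$, the null condition of [1], [16] is
$$B(\omega\otimes\omega,\omega\otimes\omega,\omega\otimes\omega)=0,\qquad\omega\in S^2.\tag{N}$$
Rotating through $\pi$ about $\omega$ and polarizing, we see that (N) implies
$$B(\xi_1\otimes\omega,\xi_2\otimes\omega,\xi_3\otimes\omega)=0\tag{1.2}$$
whenever the $\xi_i$ are all parallel to $\omega$ or all orthogonal to $\omega$.

For instability we also assume
$$B(I,e_3\otimes e_3,e_3\otimes e_3)\ne0.\tag{C}$$
The left side is $dc_1^2/d\lambda$. By [16, §2.4], (N) places no restriction on the function $c_1(\lambda)$.

1.3. *The global existence theorem.* Put
$$D_N=\|\partial u(0)\|_{H^N},\qquad D^\mu=\|\partial\langle\Omega\rangle^\mu u(0)\|_{H^1}.$$

**THEOREM 1.1.** *Assume* (H) *and* (N). *Let $1/2<\mu\le1$, let $N>4+3/(2\mu-1)$ be an integer, and fix $\theta$ with $\frac1{2\mu}<\theta<\frac{N-4}{N-1}$. There is an $\varepsilon>0$ such that, if*
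$$(D_N)^{1-\theta}(D^\mu)^\theta\le\varepsilon,\tag{1.3}$$
*then* (1.1) *has a unique global solution with $\partial u\in C([0,\infty);H^N)$. For all $t\ge0$,*
$$\|\partial u(t)\|_{H^N}\le CD_N,\qquad\|\partial\langle\Omega\rangle^\mu u(t)\|_{H^1}\le CD^\mu .$$
*There is a solution of $Lu_+=0$ such that $\|\partial(u-u_+)(t)\|_{H^{N-1}}\to0$ as $t\to\infty$.*

**THEOREM 1.2.** *Assume* (H), (N) *and* (C). *For every integer $N\ge3$ and every $\varepsilon>0$, there is a smooth solution on some interval $[0,T]$, with Schwartz data, such that*
$$\|\langle x\rangle^{1/2}\partial u(0)\|_{H^N}\le\varepsilon,\qquad\|\partial u(T)\|_{H^N}\ge1/\varepsilon .$$

Interpolation gives $D^\mu\lesssim\|\langle x\rangle^\mu\partial u(0)\|_{H^2}$ for $0\le\mu\le1$. Thus, under (C), uniform stability in high Sobolev norms holds exactly when $\mu>1/2$, whether $\mu$ counts angular derivatives or powers of $|x|$.

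*Note.* For $\mu=1$ one may take $N=8$. The hypothesis $E_{\kappa-2}\exp(CE_\kappa^{1/2})\ll1$, $\kappa\ge9$, of [16] then implies (1.3).

*Note.* Theorem 1.2 asserts norm inflation. We do not prove that singularities form when $\mu\le1/2$, and we do not claim that the bound on $N$ is optimal.

## 2. Preliminaries

Fix a small $\delta>0$, to be chosen in Section 3.5, and put $p=2/(1-\delta)$ and $q=6/\delta$. All speeds belong to $\{c_1,c_2\}$.

2.1. *Localized waves.* For a continuous path $f$ in a Hilbert space, let $\|f\|_{V^2}$ be the sum of $\sup\|f(t)\|$ and the supremum of $(\sum\|f(t_{i+1})-f(t_i)\|^2)^{1/2}$ over partitions. We use the embedding $V^2\subset U^p$ [6, §2]. It says that if $\|f\|_{V^2}\le1$, then $f$ is a linear combination, with coefficients bounded in $\ell^1$ by $C_p$, of *atoms* $\sum_i 1_{J_i}a_if_i$. Here the intervals $J_i$ are disjoint, $\|f_i\|\le1$, $a_i\ge0$, and $\sum a_i^p\le1$.

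A *$(k,\ell)$-wave of speed $c$* is a scalar function $\psi=e^{\pm ict|D|}f(t)$, where

- $\|f\|_{V^2(\dot H^1)}\le1$;
- $\hat f(t)$ is supported in $|\xi|\sim k$;
- $f(t)$ contains only spherical harmonics of degree $O(\ell)$.

It is *free* if $f$ is constant. The components of $\nabla\psi/k$, $|D|\psi/k$ and $\Omega\psi/\ell$ are bounded multiples of such waves. Set
$$n=2\ell(k+k^{-1}),\qquad\Theta=(k\langle k\rangle\ell)^{1/2}.$$
The exponents $C$ in $n^C$ and $n^{C\delta}$ will be independent of $\delta$.

Free waves satisfy $\|\partial\psi\|_{LE}\lesssim1$, as in Lemma 2.1 below. For $s\ge p$, every wave satisfies
$$\|\psi\|_{L^sL^b}\lesssim k^{1/2-1/s-3/b}\quad(1/s+1/b\le1/2),\tag{2.1}$$
$$k\|\psi\|_{L^sL^\infty(A_R)}\lesssim k^{1/2}\ell R^{1/s-1}\quad(R\ge2).\tag{2.2}$$
For free waves, (2.1) is the Strichartz estimate [11]. If $kR\le1$, it implies (2.2). If $kR>1$, then (2.2) follows from the $LE$ bound, Sobolev's inequality in $r$, and Bernstein's inequality on the sphere. Both bounds pass to atoms. Their geometric mean, or (2.1) alone when $R=1$, gives
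$$k\|\psi\|_{L^pL^\infty(A_R)}\lesssim n^\delta\Theta R^{-1/4}.\tag{2.3}$$

2.2. *Multipliers.* A Lipschitz function $Y(t,x)$ is *admissible* if
$$|Y|\le1,\qquad|\partial Y|\le\langle r\rangle^{-2/3}+b(t),\qquad\|b\|_{L^3}\le1 .$$
For such $Y$,
$$\iint|\partial Y||f||g|\lesssim\|f\|_{LE}\|g\|_{\mathcal N}.\tag{2.4}$$

Let $w$ be real and vector valued, with $w(t)\in L^6$ and $\partial w\in C^\infty([0,T];H^\infty)$. Define $\|w\|_{X_c}$ as the infimum of all $M$ such that

- (X1) $\|\partial w\|_{L^\infty L^2}+\|\langle D\rangle^{-1}w\|_{L^pL^q}\le M$;
- (X2) $\Box_cw=\operatorname{div}g$ with $\|g\|_{\mathcal N}\le M$;
- (X3) $|\iint_JY\,\Box_cw\cdot\partial_\beta w|\le M^2$ for all admissible $Y$, all intervals $J$, and $\beta=0,\dots,3$.

Put $\|w\|_{X_c^+}=\|w\|_{X_c}+\|w\|_{LE}$. No triangle inequality will be used for these quantities. Translation by $y$ increases $\|w\|_{X_c}$ by at most a factor $C\langle y\rangle$. If $\Box_cw=0$, then $\|w\|_{X_c}\lesssim\|\partial w(0)\|_{L^2}$.

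Suppose $\|w\|_{X_c}\le1$, and set
$$\zeta=(\zeta^0,\zeta')=(w_t,-c^2\nabla w),\qquad\mathcal L=|w_t|^2-c^2|\nabla w|^2,\qquad \mathsf m_c=\operatorname{diag}(1,-c^2,-c^2,-c^2).$$
The tensor $\zeta^\alpha\cdot\zeta^\beta-\frac12\mathsf m_c^{\alpha\beta}\mathcal L$ has divergence $\Box_cw\cdot\zeta^\beta$. Hence
$$\Big|\iint(\zeta^\alpha\cdot\zeta^\beta-\tfrac12\mathsf m_c^{\alpha\beta}\mathcal L)\,\partial_\alpha Y_\beta\Big|\lesssim1\quad\text{for admissible }Y_\beta.\tag{2.5}$$
Since $\mathcal L=\frac12\Box_c|w|^2-w\cdot\Box_cw$, we also have
$$\iint\kappa\mathcal L=\tfrac12\iint(\Box_c\kappa)|w|^2+\iint g:\nabla(\kappa w)+\Big[\int\kappa w\cdot w_t-\tfrac12\kappa_t|w|^2\Big]_0^T.\tag{2.6}$$

**LEMMA 2.1.** *If $\|w\|_{X_c}\le1$, then*
$$S:=\sup_R\iint_{B_R}\big(R^{-1}|\partial w|^2+R^{-3}|w|^2\big)\lesssim1,\qquad\iint_{r\ge1}r^{-1}|\nabla_\top w|^2\lesssim1 .$$
*If $\|w\|_{X_c^+}\le1$ and $\mathcal C$ is a cone of aperture $1/\ell$ with vertex $0$, then*
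$$\iint_{\mathcal C\cap\{r\ge\ell^3\}}r^{-1}|\nabla_\top w|^2\lesssim\ell^{-1}.\tag{2.7}$$

*Proof.* For $a=a(x)$, use (2.5) with $Y_\beta$ a fixed multiple of $\partial_\beta a$, and (2.6) with $\kappa=\Delta a$. This gives
$$\iint\nabla^2a(\nabla w,\nabla w)-\tfrac14\Delta^2a\,|w|^2\lesssim1+\iint|g||\nabla(w\Delta a)|+\sup_t\int|\Delta a||w||w_t|.$$

First take $a=(R^2+r^2)^{1/2}$. Then $\nabla^2a(\xi,\xi)=a^{-3}(R^2|\xi|^2+|x\wedge\xi|^2)$ and $\Delta^2a=-15R^4a^{-7}$. By Hardy's inequality the right side is $O(1+S^{1/2})$. The time derivative is recovered from (2.6) with $\kappa=R^{-1}\eta(x/R)$. Thus $S\lesssim1+S^{1/2}$, and the first two bounds follow.

If $\mathcal C$ has axis $e_3$, take $a=(x_1^2+x_2^2+\ell^{-2}x_3^2+\ell^4)^{1/2}$. Then $a\gtrsim\langle r\rangle^{2/3}$ and $|\nabla^ja|\lesssim a^{1-j}$. The $LE$ bounds for $w$ and $\partial w$ therefore control the right side and the term with $\Delta^2a$. Lagrange's identity gives $\nabla^2a(\xi,\xi)\ge\ell^{-2}a^{-3}|x\wedge\xi|^2$, and $a\lesssim r/\ell$ in the region of (2.7). □

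2.3. *Commutation.*

**LEMMA 2.2.** *For admissible $Y$,*
$$\iint|g|\,\big|\nabla[\Pi_\alpha,Y]f\big|\lesssim\|g\|_{\mathcal N}\|f\|_{LE}.$$

*Proof.* Calderón's theorem [3] gives $\|\nabla[\Pi_\alpha,Y]f\|_{L^2}\lesssim\|\nabla Y\|_{L^\infty}\|f\|_{L^2}$.

Fix $t$ and suppose $f$ is supported in $r\ge R$. Write $Y=Y'+Y''$ with $Y'=\eta(4x/R)Y$. We have $|\nabla Y''|\lesssim R^{-2/3}+b(t)$. Also $[\Pi_\alpha,Y']f=-Y'\Pi_\alpha f$, and $|\nabla^j\Pi_\alpha f|\lesssim R^{-3/2-j}\|f\|_{L^2}$ on $B_{R/2}$. Hence
$$\|\nabla[\Pi_\alpha,Y]f\|_{L^2}\lesssim(R^{-2/3}+b(t))\|f\|_{L^2}.$$

Split a general $f$ dyadically, keeping the region $r^{-2/3}\le b(t)$ in one piece. The resulting bound is $b(t)\|f\|_{L^2}+\sum_RR^{-2/3}\|f\|_{L^2(B_{2R})}$. Its norm in $L^3_t+L^2_t$ is $O(\|f\|_{LE})$. □

## 3. Proof of the existence theorem

3.1. *Weighted $L^2$-estimates.* When a wave of speed $c$ interacts with $w\in X_{c'}$, define
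$$\mathcal Dw=\begin{cases}|\nabla_\top w|+\min_\pm|w_t\pm cw_r|,&c'=c,\\ |\partial w|,&c'\ne c.\end{cases}$$

**PROPOSITION 3.1.** *If $\psi$ is a $(k,\ell)$-wave of speed $c$ and $\|w\|_{X_{c'}}\le1$, then for every $R$,*
$$R\iint_{A_R}|\nabla\psi|^2(\mathcal Dw)^2\lesssim n^{C\delta}\Theta^2.\tag{3.1}$$

*Proof. Reductions.* Suppose (3.1) is known for free waves. Since $|\nabla\psi|\lesssim n^C/R$ on $A_R$, the contribution of an interval $J$ is also $O(n^C\beta(J))$, where $\beta(J)=R^{-1}\int_J\int_{A_R}|\partial w|^2$. It is therefore $O(n^{C\delta}\Theta^2\beta(J)^\delta)$. For an atom, $\sum a_i^2\beta(J_i)^\delta\lesssim1$ by Hölder's inequality and Lemma 2.1. So we may assume that $\psi$ is free and, by density, that its data are Schwartz.

By (2.1) and Lemma 2.1, the left side of (3.1) is $O(k(kR)^{1+\delta})$. This suffices if $R=1$ or $kR\le16\ell$. Otherwise put $d=R/(16\ell)$, so that $kd>1$, and let
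$$m(t,x)=d^{-1}\int\eta\Big(\frac{x-y}d\Big)|\partial\psi(t,y)|^2dy .$$
Apply Sobolev's inequality with $\partial_r/k$ and $\Omega/\ell$ on a polar box inside the ball $|y-x|\le d$. On $A_R$ it bounds $R|\nabla\psi|^2$ by $Ck\ell$ times a finite sum of such functions $m$, formed from free $(k,\ell)$-waves. It remains to prove
$$\iint_{A_R}m\,(\mathcal Dw)^2\lesssim\langle k\rangle\ell^\delta.\tag{3.2}$$

*The multiplier.* Let $\pi=(\psi_t,-c^2\nabla\psi)$. The tensor
$$\mathcal T^{\alpha\beta}=\operatorname{Re}\pi^\alpha\bar\pi^\beta-\tfrac14\mathsf m_c^{\alpha\beta}\Box_c|\psi|^2$$
is divergence free, and $\mathcal T^{00}$ is the energy density. Set $a_d=(d^2+|x|^2)^{1/2}$ and $a=a_d*\mathcal T^{00}$, the convolution being spatial. Then $|\partial a|\lesssim1$, and
$$\partial_t\partial_ia=-\partial_i\partial_ja_d*\mathcal T^{0j},\qquad\partial_t^2a=\partial_i\partial_ja_d*\mathcal T^{ij}.\tag{3.3}$$

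We next observe that time derivatives can be traded for spatial ones. Indeed,
$$|\xi|-|\xi'|=(\xi-\xi')\cdot\frac{\xi+\xi'}{|\xi|+|\xi'|}.$$
Thus, for free waves $\psi_1,\psi_2$ with the same sign, each time derivative of $\psi_1\bar\psi_2$ is the divergence of a bilinear multiplier whose symbol is smooth and of order zero on $|\xi|,|\xi'|\sim k$. Any such multiplier is pointwise $O(k^3\langle kx\rangle^{-10}*(|\psi_1|^2+|\psi_2|^2))$. Since $kd>1$, it follows that
$$|\partial^{i+2}a|\lesssim h_i:=(d+|x|)^{-1-i}*|\partial\psi|^2,\qquad i=0,1,2.\tag{3.4}$$
For the same reason, $\nabla^2a_d*\Box_c|\psi|^2$ and $d^{-1}\eta(\cdot/d)*\Box_c|\psi|^2$ are $O(\mathcal E)$, where
$$\mathcal E=(d+|x|)^{-3}*\big(|\psi|^2+\ell^{-2}|\Omega\psi|^2\big)+R^{-1}.$$

*Positivity.* Form $\zeta$ and $\mathcal L$ from $w$ with speed $c'$. Let $Q=\pi^0(y)\zeta'(x)-\pi'(y)\zeta^0(x)$. By (3.3),
$$\partial^2a(\zeta,\zeta)=\int\nabla^2a_d(x-y)(Q,\bar Q)\,dy+O(\mathcal E|\zeta|^2).$$
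The matrix $\nabla^2a_d$ is nonnegative, and is $\gtrsim d^{-1}$ on $B_{2d}$.

Let $\chi$ be a smooth cutoff equal to $1$ on $A_R$ and supported in $R/4\le r\le4R$. For $x\in\operatorname{supp}\chi$, write $\omega=\omega(x)$ and $p_\pm=\psi_t(y)\mp c\,\omega\cdot\nabla\psi(y)$. Then
$$Q=\tfrac12\sum_\pm p_\pm(\zeta'\mp c\omega\zeta^0)+O(|\omega\wedge\nabla\psi||\zeta|),$$
$$\operatorname{Re}p_+\bar p_-=\tfrac12\Box_c|\psi|^2+c^2|\omega\wedge\nabla\psi|^2 .$$
For $|x-y|\le2d$ we have $|\omega\wedge\nabla\psi(y)|\lesssim R^{-1}|\Omega\psi|+\ell^{-1}|\nabla\psi|$. Define $m_\pm$ like $m$, with $|p_\pm|^2$ in place of $|\partial\psi|^2$. We obtain $m\lesssim m_++m_-+\mathcal E$ and
$$\sum_\pm m_\pm|\zeta'\mp c\omega\zeta^0|^2\le C\,\partial^2a(\zeta,\zeta)+C\mathcal E|\zeta|^2.\tag{3.5}$$

If $c'=c$, then $|\zeta'\mp c\omega\zeta^0|\gtrsim\mathcal Dw$. If $c'\ne c$, then $\mathcal L=(1-c^2/c'^2)|w_t|^2$ on the null space of this quadratic form. So for a small constant $\nu$ having the sign of $c'-c$,
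$$|\zeta'\mp c\omega\zeta^0|^2+\nu\mathcal L\gtrsim|\partial w|^2.$$

*The errors.* Hölder's inequality and the Hardy–Littlewood–Sobolev inequality give $\|h_0\|_{L^\infty}+\|h_1\|_{L^3}\lesssim\|\partial\psi\|_{L^2}\|\partial\psi\|_{L^6}$. By (2.1),
$$\|h_0\|_{L^3L^\infty}+\|h_1\|_{L^3L^3}\lesssim k^{2/3}.\tag{3.6}$$
Hence $\chi\partial_\beta a/(C\langle k\rangle)$ is admissible. From (2.5) and Lemma 2.1,
$$\iint\chi\big(\partial^2a(\zeta,\zeta)-\tfrac12\mathcal L\,\Box_{c'}a\big)\lesssim\langle k\rangle .$$
In view of (3.5), the estimate (3.2) will follow once we bound $\iint\chi\mathcal E|\zeta|^2$ and $\iint\kappa\mathcal L$, for $\kappa=\chi\Box_{c'}a$ and $\kappa=\chi m_\pm$.

The $L^{(q/2)'}$ norm of $(d+|x|)^{-3}$ is $O(d^{-\delta})$. Thus (2.1) gives
$$\|\mathcal E-R^{-1}\|_{L^{p/2}L^\infty}+k^{-2}\|h_2\|_{L^{p/2}L^\infty}\lesssim d^{-\delta}.$$
Since $\|\partial w\|^2_{L^{2/\delta}L^2(B_{5R})}\lesssim R^\delta$, we get $\iint\chi\mathcal E|\zeta|^2\lesssim\ell^\delta$.

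For the remaining terms use (2.6). As in (3.4), $|\partial^i\kappa|\lesssim h_i+R^{-1-i}$ for $i\le2$. The term containing $g$ is $O(\langle k\rangle)$, by (3.6) and Lemma 2.1. The boundary terms are $O(\log2\ell)$, since $\|h_0\|_{L^3(B_{4R})}+\|h_1\|_{L^{3/2}(B_{4R})}\lesssim\log2\ell$.

Only $\iint_{B_{4R}}h_2|w|^2$ is left. Put $\rho=\langle k\rangle^{-1/2}$. The contribution of $w-\phi_\rho*w$ is $O(k^2d^{-\delta}\rho^2R^\delta)$. By (X1), $\|\phi_\rho*w\|_{L^pL^q}\lesssim\rho^{-1}$. The $LE$ bound for $\partial\psi$ gives
$$\|h_2\|_{L^{1/\delta}L^{(q/2)'}(B_{4R})}\lesssim d^{-\delta}R^\delta+R^{3-\delta}\sum_{R'\ge R}R'^{\,\delta-3}\lesssim\ell^\delta .$$
Both contributions are therefore $O(\langle k\rangle\ell^\delta)$. □

3.2. *The far field.* The bound (3.1) cannot be summed over all $R$. For large $R$ we replace the wave by its radiation fields.

Let $\psi$ be free. For $r\ge1$, the function $\Psi=r\psi$ satisfies
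$$(\partial_t^2-c^2\partial_r^2)\Psi=c^2r^{-2}\Delta_\omega\Psi=O(n^Cr^{-2}),$$
by (2.1) and (2.2). Integrating along the radial characteristics to $r=\infty$ gives
$$\nabla\psi=\frac\omega r\big(F_+(r-ct,\omega)+F_-(r+ct,\omega)\big)+O(n^Cr^{-2}).\tag{3.7}$$
The functions $F_\pm(s,\omega)$ have degree $O(\ell)$ in $\omega$. Fatou's lemma, applied to $\psi$ and its time derivatives, gives $\|\partial_s^iF_\pm\|_{L^2(ds\,d\omega)}\lesssim k^i$. We shall treat $F_+$; the case of $F_-$ follows by reversing time.

Call a possibly vector valued $F(s,\omega)$ *tame* if $\|\partial_s^i\Omega^jF\|_{L^2}\lesssim n^C$ for $i\le1$ and $|j|\le3$. For $R\ge2$ and an interval $J$, put
$$[h]_F=R^{-1}\iint_J\chi_R|F(r-ct,\omega)|\,h,\qquad\bar\partial=(\partial_t+c\partial_r,\ \Omega/r).$$

**LEMMA 3.1.** *If $F$ is tame and $\|w\|_{X_{c'}}\le1$, then*
$$\begin{aligned}[|\partial w|^2]_F&\lesssim n^CR^{-1/2}&&\text{if }c'<c,\\ [|\bar\partial w|^2]_F&\lesssim n^CR^{-1/2}&&\text{if }c'=c,\\ [|\partial w|^2]_F&\lesssim[|\nabla_\top w|^2]_F+n^CR^{-1/2}&&\text{if }c'>c.\end{aligned}$$

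*Proof.* Let $\Phi(s,\omega)=\int_{-\infty}^s|F|^2(|F|^2+R^{-1})^{-1/2}ds$. Then
$$|\Phi|+|\Omega\Phi|\lesssim n^CR^{1/2},\qquad|F|-R^{-1/2}\le\Phi_s\le|F|.$$
By Sobolev's inequality, $\sum_{j\in\mathbb Z}\sup_{[j,j+1]\times S^2}|F|^2\lesssim n^C$. So $\sup_{A_R}|F(r-ct,\omega)|$ has $L^3_t$ norm $O(n^CR^{1/3})$. Consequently $\chi_R\Phi(r-ct,\omega)$ and its products with $\omega_i$ are admissible after division by $Cn^CR^{1/2}$.

For $\varsigma=\pm1$ put $w_\varsigma=w_t-\varsigma c'w_r$. Then
$$\begin{aligned}2\Box_{c'}w\cdot w_\varsigma={}&(\partial_t+\varsigma c'\partial_r)|w_\varsigma|^2+c'^2(\partial_t-\varsigma c'\partial_r)|\nabla_\top w|^2\\&-2c'^2\operatorname{div}_\top(w_\varsigma\cdot\nabla_\top w)+O(|\partial w|^2/r).\end{aligned}$$
Multiply by $\chi_R\Phi$ and integrate. By (X3) and Lemma 2.1,
$$\big[(c-\varsigma c')|w_\varsigma|^2+(c+\varsigma c')c'^2|\nabla_\top w|^2\big]_F=O(n^CR^{-1/2}).$$
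The two choices of $\varsigma$ give all three assertions. □

One interaction requires cancellation.

**LEMMA 3.2.** *Let $c=c_2$, let $F$ be scalar with $F$ and $F_s$ tame, and let $Y$ be admissible. If $\|w\|_{X_{c_1}}\le1$ and $\|w'\|_{X_{c_2}}\le1$, then for any components of $\partial w$ and $\partial w'$,*
$$\Big|\iint_J\Phi\,\partial_\beta w\,\partial_\gamma w'\Big|\lesssim n^CR^{-1/20},\qquad\Phi=Y\chi_RP(\omega)r^{-1}F(r-c_2t,\omega).$$
*Here and in the proof, $P$ denotes fixed polynomials.*

*Proof.* By Lemma 3.1 and Cauchy–Schwarz, terms containing $\bar\partial w'$ gain a factor $n^CR^{-1/4}$. Since $\partial_t=(\partial_t+c_2\partial_r)-c_2\omega\cdot\nabla$, we may assume that $\partial_\gamma$ is spatial.

Put $\rho=R^{1/5}$. We have $\phi_\rho*(\chi_R|F|)\lesssim n^C\rho^{-1/2}$, so $[|\phi_\rho*\partial w|^2]_F\lesssim n^C\rho^{-1/2}$. Hence $\phi_\rho*w$ contributes $O(n^C\rho^{-1/4})$.

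The remainder is $w^\sharp=w-\phi_\rho*w=\Delta K*w$, where $K$ is the Newtonian kernel minus its mollification. This kernel is supported in $B_\rho$, $\|\nabla K\|_{L^1}\lesssim\rho$, and convolution with $\nabla^2K$ is uniformly bounded on $L^2$. With $\Xi=\partial_iK*w$, (X2) gives
$$(c_1^2-c_2^2)\partial_iw^\sharp=\Box_{c_2}\Xi-\partial_i\operatorname{div}K*g .$$
Express $\Box_{c_2}$ in polar coordinates, and treat $\partial_tw^\sharp$ as $\partial_tw'$ was treated above. We find
$$\partial_\beta w^\sharp=\sum P(\omega)\bar\partial\vartheta+O(R^{-1}|\partial\Xi|+|\nabla^2K*g|),$$
where each $\vartheta$ is $w^\sharp$ or has the form $P(\omega)\partial\Xi$. On $A_R$, both $\vartheta$ and $\nabla\vartheta$ are $O(\rho)$ in $L^\infty L^2$ and $O(\rho R^{1/2})$ in $L^2L^2$. The error terms contribute $O(n^CR^{-1/2})$.

For the sum, absorb $P$ into $\Phi$ and use
$$\bar\partial\vartheta\,\partial_\gamma w'=\partial_\gamma\vartheta\,\bar\partial w'+\bar\partial(\vartheta\,\partial_\gamma w')-\partial_\gamma(\vartheta\,\bar\partial w')+O(R^{-1}|\vartheta||\partial w'|).$$
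Now integrate by parts. Since $\bar\partial(r-c_2t)=0$, we have $|\bar\partial\Phi|\lesssim n^CR^{-1}(R^{-2/3}+b)$. The same bound holds for $\nabla\Phi$, apart from a term $O(\chi_R|F_s|/R)$. The terms with these bounds and the boundary terms are $O(n^C\rho R^{-1/3})$. Every other term contains $\bar\partial w'$ with the weight $\chi_R(|F|+|F_s|)/R$, and is $O(n^C\rho R^{-1/4})$. □

3.3. *Null form estimates.*

**PROPOSITION 3.2.** *Let $\psi$ be a $(k,\ell)$-wave of speed $c$, let $Y$ be admissible, and let $I_j$ be disjoint intervals. Suppose $\|w\|_{X_{c'}}\le1$ and $\|w_j'\|_{X^+_{c''}}\le1$. If $c,c',c''$ are not all equal, let $\mathcal F_j$ be any component of $Y\nabla\psi\otimes\partial w\otimes\partial w_j'$. If they are equal, let*
$$\mathcal F_j=|\nabla\psi|\big(\mathcal Dw\,|\partial w_j'|+|\partial w|\,\mathcal Dw_j'\big)+|\nabla_\top\psi||\partial w||\partial w_j'|.$$
*Then, for an absolute constant $C_0\ge1$,*
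$$\Big(\sum_j\Big|\iint_{I_j}\mathcal F_j\Big|^2\Big)^{1/2}\lesssim n^{C_0\delta}\Theta .$$

*Proof.* We first dispose of the term with $\nabla_\top\psi$. By (2.1), its $L^pL^\infty(A_R)$ norm is $O(k^{\delta/2}\min(k,\ell/R))$ for $R\geq2$, and $O(k^{1+\delta/2})$ for $R=1$. Place $\partial w$ in $L^2(I_j\times A_R)$ and $\partial w_j'$ in $L^{2/\delta}L^2(A_R)$. These factors give $R^{(1+\delta)/2}$ after the $\ell^2$ sum in $j$. The sum over $R$ is $O(n^\delta\Theta)$. We omit this term from now on.

Let $K$ be a large absolute constant. For $R\le n^K$, use
$$|\mathcal F_j|\le|\nabla\psi|(\mathcal Dw|\partial w_j'|+|\partial w|\mathcal Dw_j')$$
and Proposition 3.1. In each term, the $L^2$ norm of the factor involving $w$ is square summable over the $I_j$. There are $O(\log n)$ such values of $R$, so their total is acceptable.

Now let $R>n^K$. First suppose $\psi$ is free. We claim that for each interval $J$,
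$$\Big|\iint_J\chi_R\mathcal F_j\Big|\lesssim\mathfrak a_R(J)^{1/2}\,\mathfrak b_R(J)^{1/2}+n^CR^{-1/20}.\tag{3.8}$$
Here
$$\mathfrak a_R(J)=\iint_J\chi_R\frac{|\nabla_\top w|^2}r,\qquad\mathfrak b_R(J)=\iint_J\chi_R\gamma^2\frac{|\nabla_\top w_j'|^2}r,$$
$$\gamma(\omega)^2=k+\sum_\pm\int\big(k|F_\pm|^2+k^{-1}|\partial_sF_\pm|^2\big)ds .$$

To prove this, insert (3.7), whose remainder contributes $O(n^C/R)$. There are three cases.

- If the speeds are all equal, or if $c=c_1$ and another speed is $c_2$, use Lemma 3.1 and Cauchy–Schwarz.
- If $c=c_2$ and $c'\ne c''$, use Lemma 3.2.
- If $c=c_2$ and $c'=c''=c_1$, use
$$[|\partial w||\partial w_j'|]_F^2\le[|\partial w|^2]_{F/\gamma}\,[|\partial w_j'|^2]_{\gamma F}.$$
The functions $\gamma^{\pm1}F$ are tame and $|F|\le\gamma$, so the last part of Lemma 3.1 gives (3.8).

The function $\gamma^2$ is a spherical polynomial of degree $O(\ell)$ with integral $O(k)$. Cover the sphere by caps of radius $1/\ell$ with bounded overlap. By the Bernstein and Sobolev inequalities, the suprema of $\gamma^2$ over the caps sum to $O(k\ell^2)$.

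Put $\mathfrak a=\sum_{R>n^K}\mathfrak a_R$, and define $\mathfrak a'_j$ in the same way from $w_j'$. Both have bounded total mass by Lemma 2.1. By (2.7),
$$\sum_{R>n^K}\mathfrak b_R(J)\lesssim\min\big(k\ell,\,k\ell^2\mathfrak a_j'(J)\big)\le k\ell^{1+\delta}\mathfrak a_j'(J)^\delta .$$

It suffices to finish the proof for an atom. Apply (3.8) on $J_{ij}=J_i\cap I_j$. Since $1/p+1/2+\delta/2=1$, the first terms of (3.8), summed over $R$ and $i$, are bounded by
$$(k\ell^{1+\delta})^{1/2}\sum_ia_i\,\mathfrak a(J_{ij})^{1/2}\mathfrak a_j'(J_{ij})^{\delta/2}\lesssim(k\ell^{1+\delta})^{1/2}\mathfrak a(I_j)^{1/2}.$$
This is square summable in $j$, with the required bound.

Let $e_{Rj}\ge0$ be the amount, if any, by which $|\iint_{I_j}\chi_R\mathcal F_j|$ exceeds the sum over $i$ of these first terms at scale $R$, with their constants. For a free wave the left side of (3.8) is also $O(n^C\beta_j(J))$, where $\beta_j(J)=R^{-1}\int_J\int_{A_R}(|\partial w|^2+|\partial w_j'|^2)$. Therefore
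$$e_{Rj}\lesssim n^C\sum_ia_i\min\big(R^{-1/20},\beta_j(J_{ij})\big)\lesssim n^CR^{-1/60},$$
since $p\le3$. On the other hand,
$$e_{Rj}\lesssim R^{1/6}\|\nabla\psi\|_{L^3(I_j;L^\infty(A_R))}\|\partial w\|_{L^2(I_j\times A_R)}.$$
By (2.2), this sequence has $\ell^{6/5}$ norm $O(n^C)$. Interpolation gives $\|e_{Rj}\|_{\ell^2_j}\lesssim n^CR^{-1/150}$. For large $K$, the sum over $R>n^K$ is $O(n^{-1})=O(\Theta)$. □

We now return to vector fields. Define
$$v_{\alpha\pm}=\tfrac12\big(v_\alpha\mp i(c_\alpha|D|)^{-1}\partial_tv_\alpha\big),\qquad\|v\|_V=\sum_{\alpha,\pm}\|e^{\mp ic_\alpha t|D|}v_{\alpha\pm}\|_{V^2(\dot H^1)}.$$
Then $v_\alpha=\sum_\pm v_{\alpha\pm}$ and $\partial_tv_\alpha=\sum_\pm\pm ic_\alpha|D|v_{\alpha\pm}$. Put $\|\nabla^sv\|_X=\sum_\alpha\|\nabla^sv_\alpha\|_{X_{c_\alpha}}$, and similarly for $X^+$.

Let $P_k$ be radial Littlewood–Paley projections. Let $u_{k\ell}$ be the spectral projection of $P_ku$ onto $\ell\le\langle\Omega\rangle<2\ell$. Its components have degree $O(\ell)$. The controlling norm is
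$$Z(u)=\sum_kZ_k(u),\qquad Z_k(u)=\langle k\rangle^2\sum_\ell n^{C_0\delta}\Theta\,\|u_{k\ell}\|_V .$$

A *null term* in $(u,v,z)$ is an expression
$$B^{i_1i_2i_3}_{j_1j_2j_3}\,\partial^au^{i_1}\,\partial^bv^{i_2}\,\partial^ez^{i_3}$$
of the following kind. Each of $\partial^a,\partial^b,\partial^e$ contains at least one spatial derivative and at most one time derivative. The summed derivatives $\partial_{j_1},\partial_{j_2},\partial_{j_3}$ occur once each, distributed in any way among the three factors. The remaining derivatives are fixed.

**PROPOSITION 3.3.** *If $\mathcal F_j$ is a null term in $(P_ku,v,z_j)$, then for admissible $Y$ and disjoint $I_j$,*
$$\Big\|\iint_{I_j}Y\mathcal F_j\Big\|_{\ell^2}\lesssim\langle k\rangle^{|a|-3}Z_k(u)\,\|\nabla^{|b|-1}v\|_X\,\sup_j\|\nabla^{|e|-1}z_j\|_{X^+}.$$

*Proof.* Decompose the three fields by $\Pi_\alpha$, and the first also by $\ell$ and $\pm$. Each component of $\partial^a(u_{k\ell})_{\alpha\pm}$ is a spatial derivative of a $(k,\ell)$-wave, multiplied by $O(k^{|a|-1}\|u_{k\ell}\|_V)$. If the three speeds are not all equal, Proposition 3.2 applies directly.

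Suppose they all equal $c_\alpha$, and put $s=|b|-1$. By the symmetry of derivatives, $\partial^bv_\alpha$ differs by $O(\mathcal D\nabla^sv_\alpha)$ from the expression obtained by replacing every $\partial_j$ with $\omega_j\partial_r$ and $\partial_t$ with $\pm c_\alpha\partial_r$. The sign is determined by the minimum in the definition of $\mathcal D$.

Since $\operatorname{curl}v_1=0$ and $\operatorname{div}v_2=0$, the vector $\partial_r^{s+1}v_\alpha$ is parallel to $\omega$ if $\alpha=1$, and orthogonal to $\omega$ if $\alpha=2$, up to the same error. This also holds for $z_j$. For the first factor, where $\partial_t$ has become $\pm ic_\alpha|D|$, it holds with errors of the form $\nabla_\top\psi$.

The leading term vanishes by (1.2). What remains is bounded by the second expression in Proposition 3.2. □

3.4. *Energy estimates.* In this subsection $u$ and $\tilde u$ are solutions on $[0,T]$ with $\partial u(t),\partial\tilde u(t)\in H^\infty$, and $Z=Z(u)+Z(\tilde u)$.

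**PROPOSITION 3.4.** *If $Z$ is sufficiently small, then for $(v,m)=(u,N)$ and for $(v,m)=(u-\tilde u,1)$,*
$$\|\partial v\|_{L^\infty H^m}+\sum_{s<m}\|\nabla^sv\|_V\lesssim D:=\|\partial v(0)\|_{H^m}.$$

*Proof.* Set $M=\sum_{s\le m}\|\nabla^sv\|_X$, which is finite. By Lemma 2.1, $\|\nabla^s\partial v\|_{LE}\lesssim M$ for $s\le m$. In particular $\|\nabla^sv\|_{X^+}\lesssim M$ for $1\le s\le m$.

*The nonlinear terms.* Write $Lv=\operatorname{div}g$. In the first case,
$$g=DW(\nabla u)-DW(0)-D^2W(0)\nabla u,\qquad h=D^2W(\nabla u)-D^2W(0),\qquad\bar u=u.$$
In the second case,
$$g=h\nabla v,\qquad h=\int_0^1D^2W(\nabla\tilde u+s\nabla v)\,ds-D^2W(0),\qquad\bar u=\tfrac12(u+\tilde u).$$
In both cases the linear part of $h$ is $B\nabla\bar u$. If $U$ is a spatial derivative of $v$ of order $m-1$, then
$$LU=G_0+G_1,\qquad G_0^i=h^{ii'}_{jj'}\partial_j\partial_{j'}U^{i'},$$
where $G_1$ contains at most $m$ derivatives of $v$.

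Let $\mathcal U=\sum_{s\le2}(|\nabla^s\partial u|+|\nabla^s\partial\tilde u|)$. By (2.1) and (2.3),
$$\|\partial u\|_{L^\infty W^{1,\infty}}+\|\partial\tilde u\|_{L^\infty W^{1,\infty}}\lesssim Z,\qquad\|\mathcal U\|_{L^pL^\infty(A_R)}\lesssim ZR^{-1/4}.$$
Hölder's inequality and $1/6+\delta/2<1/4$ give
$$\sum_R\big\|\,\|\mathcal U\|_{L^\infty(A_R)}\|f\|_{L^2(B_{4R})}\big\|_{L^{3/2}_t\cap L^2_t}\lesssim Z\|f\|_{LE}.\tag{3.9}$$

Apply the Gagliardo–Nirenberg inequalities on unit cubes in the first case, and the product rule in the second. On each cube, the $L^2$ norms of $\nabla^sg$ for $s\le m$, and of $G_0$, $G_1$, $\partial G_1$, are $O(\|\mathcal U\|_{L^\infty}\|\partial v\|_{H^m})$. Their parts of degree at least three are $O(\|\mathcal U\|_{L^\infty}^2\|\partial v\|_{H^m})$. Hence
$$\sum_{s\le m}\|\nabla^sg\|_{\mathcal N}+\|G_0\|_{\mathcal N}+\|G_1\|_{\mathcal N}+\|\partial G_1\|_{\mathcal N}\lesssim ZM.\tag{3.10}$$
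Also $\|G_0\|_{L^\infty L^2}+\|G_1\|_{L^\infty L^2}\lesssim ZM$. The equation then gives $\|\partial^2U\|_{LE}\lesssim M$. This settles (X2).

Next, pair $\nabla^sg$, $s\le m$, or $\nabla G_1$ with a derivative $\partial^ez_j$ of the kind allowed in a null term. Contract the indices as in the equation, allowing the divergence to fall on either factor. Call the result $\mathcal H_j$. We claim
$$\Big\|\iint_{I_j}Y\mathcal H_j\Big\|_{\ell^2}\lesssim ZM\sup_j\|\nabla^{|e|-1}z_j\|_{X^+}.\tag{3.11}$$

The parts of degree at least three are handled by Cauchy–Schwarz and two applications of (3.9). The quadratic parts give null terms. If one factor $u$ or $\bar u$ carries at most three derivatives, sum Proposition 3.3 over $k$. This covers the second case entirely.

In the first case there remain null terms in $(u,u,z_j)$ with $|a|,|b|\ge4$ and $|a|+|b|\le N+3$. Decompose the product so that the factor of lower frequency is the coefficient. Frequencies $k\le1$ cause no difficulty. For $k>1$ the other factor is $P_{\ge k}u$ or $P_{>k}u$. It is a sum of convolutions $\mathcal K*\partial^{e'}u$ with spatial derivatives of order $|e'|=N+1-|b|$, where $\|\langle y\rangle\mathcal K\|_{L^1}\lesssim k^{-|e'|}$. Apply Proposition 3.3 to each translate of $u$ and integrate against $\mathcal K$. Since $|a|-3-|e'|\le0$, the sum over $k$ is $O(ZM)$. This proves (3.11).

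*The variation norm.* By Duhamel's formula and duality, the increments defining $\|\nabla^sv\|_V$, $s<m$, are controlled by integrals $\iint_{I_j}\nabla^s\operatorname{div}g\cdot z_j$. Here the $z_j$ are real solutions of $Lz_j=0$ with data bounded in $L^2\times\dot H^{-1}$. Write $z_j=z_j^0-\Delta z_j^0$, so that $z_j^0$ and $\nabla z_j^0$ are bounded in $X^+$. In the term with $z_j^0$, move the divergence onto $z_j^0$. Then (3.11) gives
$$\sum_{s<m}\|\nabla^sv\|_V\lesssim D+ZM.\tag{3.12}$$
By the Strichartz estimate and the atomic decomposition, this also bounds $\|\langle D\rangle^{-1}\nabla^sv_\alpha\|_{L^pL^q}$ for $s\le m$.

*The multiplier bound.* For $w=\nabla^sv_\alpha$, $s\le m$, we show that the integral in (X3) is $O(ZM^2)$. It equals
$$\iint_JY\nabla^s\operatorname{div}g\cdot\partial_\beta w+\iint_J\nabla^s\operatorname{div}g\cdot[\Pi_\alpha,Y]\partial_\beta w .$$
The second integral is acceptable after an integration by parts, by Lemma 2.2 and (3.10). If $s<m$, move the divergence in the first integral and use (2.4) and (3.11).

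If $s=m$, the first integral is a sum of terms
$$\iint_JY\,\nabla(G_0+G_1):\partial_\beta\nabla U_\alpha .$$
The part with $G_1$ is covered by (3.11). Up to an error covered by (2.4), the part with $G_0$ is $-\iint_JYG_0\cdot\partial_\beta\Delta U_\alpha$.

Because $c_1\ne c_2$, the field $\Delta U_\alpha$ is a linear combination of $\Delta U$ and $AU=U_{tt}-G_0-G_1$. The integral of $YG_0\cdot\partial_\beta G_1$ is bounded by (3.10). The product $G_0\cdot\partial_\beta G_0$ is a total derivative, so (2.4) and the $L^\infty L^2$ bounds apply to it. We are left with
$$\iint_JYh^{ii'}_{jj'}\,\partial_j\partial_{j'}U^{i'}\,\partial_\beta\partial_\gamma^2U^i,\qquad0\le\gamma\le3.\tag{3.13}$$

Symmetrize $h$ in $j,j'$. It is then also symmetric in $i,i'$. Number the five derivatives in (3.13), and write their arrangement as $(12|345)$. The product rule and the symmetry in $i,i'$ show that $(12|345)+(45|123)$ is $h$ times a derivative of a product of two second derivatives of $U$. Five repetitions of this permutation return to $(12|345)$. Since five is odd, the alternating sum of these five identities expresses $2(12|345)$ in that same form.

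We may therefore integrate (3.13) by parts once. The boundary terms are $O(ZM^2)$. So are the terms with $\partial Y$, by (2.4) and (3.9). The other terms have the form $Y\partial h\,\partial^2U\,\partial^2U$. In them, replace $U_{tt}$ by $\sum c_\alpha^2\Delta U_\alpha+G_0+G_1$. The contributions of $G_0$, $G_1$, and the nonlinear part of $h$ are bounded by (3.9) and (3.10). What remains is a sum of null terms with $|a|=2$, and Proposition 3.3 bounds it by $CZM^2$.

Taking $Y=1$ and $\beta=0$ now bounds the squared energies by $C(D^2+ZM^2)$. Altogether $M^2\lesssim D^2+ZM^2$. Hence $M\lesssim D$ for small $Z$, and (3.12) completes the proof. □

3.5. *Conclusion of the proof.* We use the classical local theory [8]. Data with $\partial u(0)\in H^N$ and small $\|\nabla u(0)\|_{L^\infty}$ have a unique local solution. Higher regularity persists, and the solution continues while these two bounds hold.

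Suppose first that $\partial u(0)\in H^\infty$ and that $Z(u)$ is small on $[0,T]$. Proposition 3.4 gives
$$\|u_{k\ell}\|_V\lesssim\langle k\rangle^{1-N}D_N .$$

Let $Q_i(s)$ be the rotation through the angle $s$ about the $i$th axis. Since $Z(T_Qu)=Z(u)$, we may apply the proposition with $\tilde u=T_{Q_i(s)}u$. Its right side is then $O(s^\mu D^\mu)$.

On the spectral subspace $\ell\le\langle\Omega\rangle<2\ell$, $\ell\ge2$, we have $\|f\|\lesssim\sum_i\|T_{Q_i(1/\ell)}f-f\|$. Indeed, the eigenvalues of $\widetilde\Omega_i$ there have modulus at most $2\ell$, while $\sum\|\widetilde\Omega_if\|^2\gtrsim\ell^2\|f\|^2$. Apply this to the increments in the $V$ norm, and take $\tilde u=0$ when $\ell=1$. We obtain
$$\|u_{k\ell}\|_V\lesssim\ell^{-\mu}D^\mu .$$
Consequently,
$$Z(u)\lesssim(D_N)^{1-\theta}(D^\mu)^\theta\sum_{k,\ell}n^{C_0\delta}k^{1/2}\langle k\rangle^{5/2-(1-\theta)(N-1)}\ell^{1/2-\theta\mu}.$$
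Since $\theta\mu>1/2$ and $(1-\theta)(N-1)>3$, we can fix $\delta$ so that the series converges. Thus $Z(u)\le C\varepsilon$.

At $T=0$ this bound follows from the data alone. On any compact interval of existence, the classical energy estimates give the same two bounds on $u_{k\ell}$, with constants depending on the interval. So the series for $Z(u)$ converges uniformly there, and $Z(u)$ is continuous in $T$. For small $\varepsilon$, a continuity argument shows that the solution is global and that $\|\partial u(t)\|_{H^N}\lesssim D_N$.

The angular bound follows from the difference estimate. For $\mu=1$, use difference quotients. For $\mu<1$, use the spectral equivalence
$$\|\langle\Omega\rangle^\mu f\|^2\sim\|f\|^2+\sum_i\int_0^1\|T_{Q_i(s)}f-f\|^2s^{-1-2\mu}ds .$$

General data are approximated by radial frequency truncation. By Proposition 3.4 the solutions converge, and all the bounds pass to the limit. Continuity in $H^N$ and uniqueness come from the local theory. Finally, a path of finite $2$-variation has a limit at infinity, so the bounds on $\|\nabla^su\|_V$, $s<N$, give scattering. This proves Theorem 1.1. □

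## 4. Proof of the instability theorem

4.1. *A focusing transverse wave.* Fix a large number $K$. The functional $\beta\mapsto\int_0^1\beta$ is unbounded on $L^2(|t|\,dt)$. Hence there is a real Schwartz function $\beta$, with $\hat\beta$ compactly supported, such that
$$\int_0^1\beta\,dt=K,\qquad\int|t|\beta^2dt\le\varepsilon^2 .$$

Write $x=(x',z)$ and $\nu(\xi)=c_1\xi_3-c_2|\xi|$. For $\alpha\in C_0^\infty((1,2))$ and large $T$, set
$$\mathsf u(t,x)=\operatorname{Re}\int e^{i(x\cdot\xi-c_2t|\xi|)}\hat\beta(T\nu(\xi))\,\alpha(\xi_3)\,\frac{|\xi|^2e_3-\xi_3\xi}{i\xi_3|\xi'|^2}\,\frac{d\xi}{|\xi|}.$$
On the support of the integrand, $|\xi'|\sim1$, because $c_1>c_2$. The field $\mathsf u$ is divergence free, solves $L\mathsf u=0$, and is invariant under rotations about the $z$ axis.

Use $\xi_3$, $\nu$ and the polar angle of $\xi'$ as coordinates. On the axis we find
$$\nabla\mathsf u=\tfrac12S\,(3e_3\otimes e_3-I),\qquad S=T^{-1}\beta(t/T)\,\varphi(z-c_1t),\tag{4.1}$$
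where $\varphi$ is a fixed multiple of $\operatorname{Re}\int e^{iz\xi_3}\alpha(\xi_3)\,d\xi_3$. By choosing $\alpha$ imaginary, we can arrange that $\varphi(0)=0$ and prescribe $\varphi'(0)$. This choice will not depend on $\beta$.

Let $\mathsf a\in C_0^\infty$ be supported where $|\xi'|\sim1$. The map $f\mapsto\mathcal F^{-1}[\mathsf a\,\hat f\circ\nu]$ is bounded from $L^2(\langle t\rangle^{2\mu}dt)$ to $L^2(\langle x\rangle^{2\mu}dx)$ for $\mu=0,1$, by Plancherel's theorem. By interpolation it is bounded for $\mu=1/2$. Taking $f=T^{-1}\beta(t/T)$ gives
$$\limsup_{T\to\infty}\|\langle x\rangle^{1/2}\partial\mathsf u(0)\|_{H^N}\le C\varepsilon,\tag{4.2}$$
with $C$ independent of $\beta$.

In the rest of this subsection, constants may depend on $\beta$. Every derivative of $\mathsf u$ is $O(T^{-1/2})$ in $L^2_x$. It is also $O(T^{-1}\langle x'\rangle^{-1/2})$ in $L^2_z\cap L^\infty_z$, by stationary phase in the polar angle and Plancherel's theorem in $z$. Splitting at $|x'|=T$, we see that its $L^4_x$ norm is $O(T^{-1}\log^{1/4}T)$. So $\mathsf u$ solves (1.1) up to an error $O(T^{-1}\log^{1/2}T)$ in $L^1H^4$.

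Let $u=\mathsf u+\mathsf v$ be the solution with the same data. Suppose that, up to some time not exceeding $T$,
$$\|\partial\mathsf v\|_{L^\infty H^4}\le T^{-1}\log T,\qquad\|\partial\mathsf v\|_{L^1W^{1,\infty}}\le1 .$$
All derivatives of $\mathsf u$ are $O(1)$ in $L^1L^\infty$. The classical energy estimate therefore improves the first bound to $O(T^{-1}\log^{1/2}T)$. Moreover $\|L\mathsf v\|_{L^1H^3}\lesssim T^{-1}\log^2T$. The $L^3L^\infty$ Strichartz estimate and Hölder's inequality give
$$\|\partial\mathsf v\|_{L^1W^{1,\infty}}\lesssim T^{-1/3}\log^2T.\tag{4.3}$$
By continuity, for large $T$ the solution is smooth on $[0,T]$ and satisfies (4.3). It is axisymmetric by uniqueness.

4.2. *The longitudinal ray.* The spatial symbol of the linearization about $u$ is
$$\mathsf A(t,x,\xi)=D^2W(\nabla u)(\,\cdot\otimes\xi,\ \cdot\otimes\xi).$$
Since $\nabla u$ is small, its largest eigenvalue $\Lambda^2$ is simple and smooth. By symmetry, the set $x'=\xi'=0$ is invariant under the Hamilton flow of $\Lambda$. On this set, for $\xi_3>0$,
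$$\Lambda=c(t,z)\xi_3,\qquad c^2=D^2W(\nabla u)(e_3\otimes e_3,e_3\otimes e_3).$$
From (N), (4.1) and (4.3),
$$c=c_1-\frac{B(I,e_3\otimes e_3,e_3\otimes e_3)}{4c_1}\,S+e,\qquad\|e\|_{L^1_tW_z^{1,\infty}}\to0\quad\text{as }T\to\infty .$$
By (C), we can choose $\varphi'(0)$ so that
$$c=c_1+T^{-1}\beta(t/T)\varphi_0(z-c_1t)+e,\qquad\varphi_0(0)=0,\quad\varphi_0'(0)=-1 .$$

Consider the ray $\dot z=c$, $\dot\xi_3=-\xi_3\partial_zc$, starting from $z=0$, $\xi_3=1$. Gronwall's inequality shows that $z(t)-c_1t\to0$ uniformly on $[0,T]$ as $T\to\infty$. Therefore $\log\xi_3(T)\to\int_0^1\beta=K$. Fix $T$ so large that $\xi_3(T)\ge e^{K-1}$ and the norm in (4.2) is at most $2C\varepsilon$.

4.3. *Amplification.* We now place a short wave on this ray. This is the usual geometric optics construction; compare [15] for the relation between energy and frequency.

Let $\mathcal P=\partial_t^2-\operatorname{div}D^2W(\nabla u)\nabla$, and let $\mathbf e$ be the unit eigenvector of $\mathsf A$ close to $\xi/|\xi|$. Using properly supported pseudodifferential operators, set
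$$v=\operatorname{Op}(\mathbf e+\mathbf e_{-1})f,\qquad\partial_tf=-i\operatorname{Op}(\Lambda+\Lambda_0)f,$$
where $\mathbf e_{-1}$ and $\Lambda_0$ have orders $-1$ and $0$.

Then $\mathcal Pv$ is an operator of order one applied to $f$. Its principal symbol is $(\mathsf A-\Lambda^2)\mathbf e_{-1}-2\Lambda\Lambda_0\mathbf e$ plus a known symbol. The range of $\mathsf A-\Lambda^2$ is $\mathbf e^\perp$, so we can choose $\mathbf e_{-1}$ and $\Lambda_0$ to make this vanish. The operator then has order zero.

Take $f(0)$ proportional to $\eta(\sqrt\tau x)e^{i\tau z}$, normalized by $\|\partial v(0)\|_{H^N}=1$, and let $\tau\to\infty$. The data of $v$ are supported in a fixed ball, and $\|\mathcal Pv\|_{L^1H^N}=O(\tau^{-1})$.

We use Egorov's theorem [17]: conjugation by the evolution of $f$ transports principal symbols along the Hamilton flow of $\Lambda$. It shows that $v(t)$ concentrates at the point $z(t)e_3$ and the frequency $\tau\xi_3(t)e_3$. Hence
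$$\operatorname{Im}\int\bar v\cdot v_t\,dx=-(1+o(1))\,\tau\xi_3(t)\,c(t,z(t))\,\|v(t)\|_{L^2}^2 .$$
The derivative of the left side is $\operatorname{Im}\int\bar v\cdot\mathcal Pv=O(\|f\|_{L^2}^2)$, which is of lower order. Thus $\xi_3c\,\|v\|_{L^2}^2$ is asymptotically constant, and
$$\liminf_{\tau\to\infty}\|\partial v(T)\|_{H^N}\ge c_0\,\xi_3(T)^{N+1/2}\ge c_0e^{K-1},$$
with $c_0>0$ independent of $K$. Replace $v$ by its real or imaginary part, whichever has the larger norm at time $T$.

Let $u+w$ solve (1.1), with $w$ having the data of $\varepsilon v$. These data tend to zero in the norm $\|\partial w(0)\|_{H^s}$ for $5/2<s<N$. Since $u$ is a fixed smooth solution, the local theory shows that, for large $\tau$, $w$ exists on $[0,T]$ and
$$\|\partial w\|_{L^\infty H^s}\lesssim\tau^{s-N},\qquad0\le s\le N+1 .$$
It follows that
$$\|\mathcal Pw\|_{H^N}\lesssim\|\nabla w\|_{L^\infty}\|\nabla w\|_{H^{N+1}}\lesssim\tau^{5/2-N}\to0 .$$
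The energy estimate for $\mathcal P$ gives $\|\partial(w-\varepsilon v)\|_{L^\infty H^N}\to0$. Since $v(T)$ also tends weakly to zero, for large $\tau$ we have
$$\|\langle x\rangle^{1/2}\partial(u+w)(0)\|_{H^N}\le C'\varepsilon,\qquad\|\partial(u+w)(T)\|_{H^N}\ge\tfrac14c_0\varepsilon e^{K-1}.$$
The constant $C'$ is independent of $K$. Replacing $\varepsilon$ by $\varepsilon/C'$ and taking $K$ large proves Theorem 1.2. □

## References

[1] R. Agemi, Global existence of nonlinear elastic waves, *Invent. Math.* 142 (2000), 225–250.

[2] S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, *Invent. Math.* 145 (2001).

[3] A. P. Calderón, Commutators of singular integral operators, *Proc. Nat. Acad. Sci. USA* 53 (1965).

[4] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$, *Comm. Pure Appl. Math.* 57 (2004).

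[5] M. Gao and H. Yin, Global classical solutions to 3D irrotational compressible Euler equations of Chaplygin gases with weakly decaying initial data, arXiv:2608.13166.

[6] M. Hadac, S. Herr, and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009).

[7] K. Hidano and D. Zha, Global low regularity solutions for nonlinear elastic waves, arXiv:1711.05370.

[8] T. Hughes, T. Kato, and J. Marsden, Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity, *Arch. Rational Mech. Anal.* 63 (1977).

[9] M. Ifrim and D. Tataru, Global solutions for cubic quasilinear Schrödinger flows in two and higher dimensions, arXiv:2404.09970.

[10] F. John, Formation of singularities in elastic waves, *Lecture Notes in Physics* 195, Springer, 1984.

[11] M. Keel and T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998).

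[12] H. Koch and D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, *Comm. Pure Appl. Math.* 58 (2005).

[13] J. Metcalfe and C. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, *SIAM J. Math. Anal.* 38 (2006).

[14] F. Planchon and L. Vega, Bilinear virial identities and applications, *Ann. Sci. Éc. Norm. Supér.* 42 (2009).

[15] J. Sbierski, Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes, *Anal. PDE* 8 (2015).

[16] T. C. Sideris, Nonresonance and global existence of prestressed nonlinear elastic waves, *Ann. of Math.* 151 (2000), 849–874.

[17] M. Taylor, *Pseudodifferential Operators*, Princeton University Press, 1981.

[18] D. Zha, Scattering and rigidity for nonlinear elastic waves, arXiv:2212.05405.

[19] D. Zha and W. Peng, Remarks on nonlinear elastic waves with null conditions, *ESAIM Control Optim. Calc. Var.* 26 (2020), 121.

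[20] Z. Zhang and Y. Zhou, Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition, arXiv:2608.29500.
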